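\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{rmk}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}

\begin{document}
\begin{frontmatter}

\title{Darboux integrability of polynomial systems\\ with centers in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a planar polynomial system of degree $n$ has a Darboux first integral whenever its elementary centers, real or complex, do not all lie on an algebraic curve of degree $n-2$. More precisely, such a system has a rational first integral or a polynomial inverse integrating factor of degree at most $n+2$. This extends Dulac's theorem on quadratic centers to every degree, and for no $n\ge3$ can $n-2$ be replaced by $n-3$. As a consequence, all limit cycles of such a system are algebraic, and there are at most $n(n+1)/2+1$ of them. The proof uses deformations that preserve the centers, and no focus value has to be computed.
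\end{abstract}

\begin{keyword}
Center problem; Darboux integral; Focus value; Limit cycle; Unfolding.
\MSC 34C07 \sep 34C05 \sep 37F75
\end{keyword}
\end{frontmatter}

\section{Introduction}

The second part of Hilbert's 16th problem concerns the largest number $H(n)$ of limit cycles of a system
\begin{equation}\label{sys}
\frac{dx}{dt}=P(x,y),\qquad \frac{dy}{dt}=Q(x,y),
\end{equation}
where $P$ and $Q$ are polynomials of degree at most $n$. The finiteness of $H(n)$ has recently been announced \cite{OpenAI}, and $H(n)$ grows at least like $n^4$ \cite{Lundberg}, but no explicit upper bound is known for any $n\ge2$. For the number $M(n)$ of small limit cycles around one elementary singular point, Bautin proved $M(2)=3$ \cite{Bautin}, and Yu and Tian proved $M(3)\ge12$ \cite{YuTian}.

Such local results depend on knowing the centers. For example, Tian and Yu \cite{TianYu} obtained eleven limit cycles from the cubic center of \.Zo{\l}\c{a}dek \cite{Zol95} by a seventh-order analysis. They start from an explicit Darboux integral, and they certify the vanishing of the lower orders by approximate integrals of the same shape. It is natural to ask when a center must come with such an integral.

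In this paper a \emph{center} is a singular point in $\C^2$ with nonzero Jacobian determinant, at which there is a local holomorphic first integral with a nondegenerate critical point. Equivalently, the trace $v_0$ and all the focus values $v_1,v_2,\dots$ vanish. Real elementary centers are centers in this sense. A \emph{Darboux first integral} is a nonconstant first integral
\begin{equation}\label{darboux}
f_1^{\lambda_1}\cdots f_r^{\lambda_r}\,e^{g/h},\qquad f_i,g,h\in\C[x,y],\quad \lambda_i\in\C .
\end{equation}
An \emph{inverse integrating factor} is a function $V\not\equiv0$ for which $(Q\,dx-P\,dy)/V$ is closed.

Dulac's classification \cite{Dulac} shows that every quadratic system with a center has an integral \eqref{darboux}. In higher degree this fails, because of reversible systems. \.Zo{\l}\c{a}dek conjectured that Darboux integrability and reversibility account for all cubic centers \cite{Zol94}. In arbitrary degree, the results we know of treat either equations of a special shape, such as Li\'enard equations \cite{Cherkas,Christopher}, or small perturbations of generic Hamiltonian and Darboux systems \cite{Ily,Movasati}.

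We give a criterion that holds in every degree and involves only the position of the centers (Theorem~\ref{main}):
\begin{quote}
\emph{If the centers of system \eqref{sys} do not all lie on a curve of degree $n-2$, then the system has a Darboux first integral.}
\end{quote}

\begin{rmk}
\begin{enumerate}
\item[(1)] The hypothesis asks for $n(n-1)/2$ centers in general position. This means one center for $n=2$, three non-collinear centers for $n=3$, and six centers not on a conic for $n=4$.
\item[(2)] Nothing is assumed about the other singular points, finite or infinite. The system need not be close to a known integrable one.
\item[(3)] The degree $n-2$ is optimal for every $n\ge3$ (Theorem~\ref{sharp}).
\end{enumerate}
\end{rmk}

The idea is as follows. Fix a point $p$ and two lines through it. Moving the origin along the orbit of $p$ is a trivial deformation of the system. The position of the centers lets us split it into two nontrivial deformations. Each of them preserves the centers and does not change the way the orbits cut one of the two lines. The latter condition is algebraic, and this forces the orbit of $p$ to be algebraic unless there is a polynomial inverse integrating factor.

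Several ingredients come from earlier work. The deformations are unfoldings in the sense of Suwa \cite{Suwa}. Unfoldings were applied to quadratic centers by Cerveau and Lins Neto \cite{CLN}. The principle that deforming a rational curve along a foliation leads to integrability is due to Loray, Pereira and Touzet \cite{LPT}. Their results concern algebraic foliations, whereas our unfoldings are not known to be algebraic in advance, so we argue directly. Involutions on a curve cut by the orbits appear in Cherkas's method \cite{Cherkas}. Cayley--Bacharach relations among singular points were used in \cite{CO,CGM}.

Section 2 collects the facts about singular points and unfoldings that we need. In Section 3 we construct the two deformations, prove the criterion and its sharpness, and bound the number of limit cycles. Section 4 contains closing comments.

\section{Preliminaries}

We work on $\PP^2=\PP^2(\C)$ and fix $n\ge2$. Let $S_k=H^0(\PP^2,\cO(k))$ be the space of forms of degree $k$, and put
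\[
\cF=H^0\big(\PP^2,\Omega^1(n+2)\big).
\]
A foliation of degree $n$ is defined by an element $\omega\in\cF$ whose zero scheme $\Sigma$ is finite. Then $\Sigma$ has length $n^2+n+1$. Since $\Omega^2=\cO(-3)$, the Koszul complex of $\omega$ gives the exact sequences
\[
0\to\cO(k)\xrightarrow{\ \omega\ }\Omega^1(n+2+k)\xrightarrow{\ \wedge\omega\ }\mathcal I_\Sigma(2n+1+k)\to0 .
\]
We use three facts. The first two follow by taking $k=0$ and $k=-n-1$, because $H^1(\cO(k))=0$ and $H^0(\Omega^1(1))=0$. The third is the Cayley--Bacharach theorem for the bundle $\Omega^1(n+2)$, a consequence of the global residue theorem \cite{GH}.
\begin{enumerate}
\item[(F1)] Every element of $S_{2n+1}$ vanishing on $\Sigma$ equals $\eta\wedge\omega$ for some $\eta\in\cF$, which is unique modulo $\C\omega$.
\item[(F2)] No nonzero element of $S_n$ vanishes on $\Sigma$.
\item[(F3)] If $q$ is a simple point of $\Sigma$ and $f\in S_{2n-2}$ vanishes on the scheme $\Sigma\setminus\{q\}$, then $f(q)=0$.
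\end{enumerate}

Put $m=n(n-1)/2=\dim S_{n-2}$. Let $Z$ be a set of $m$ simple points of $\Sigma$ lying on no curve of degree $n-2$. Let $Z'$ be the scheme $\Sigma\setminus Z$, and let $W_k\subset S_k$ consist of the forms vanishing on $Z'$.

\begin{lemma}\label{split}
We have $\dim W_{n+1}=n+2$ and $\dim W_{n+2}=2n+5$. Let $p\notin\Sigma$, and let $\xi_1,\xi_2$ be independent linear forms vanishing at $p$. Then every $g\in W_{n+2}$ with $g(p)=0$ can be written uniquely as
\[
g=\xi_1G_1+\xi_2G_2,\qquad G_1,G_2\in W_{n+1}.
\]
\end{lemma}

\begin{proof}
Suppose that $0\ne f\in W_n$. By (F2), $f(q)\neq0$ for some $q\in Z$. Choose $s\in S_{n-2}$ that vanishes on $Z\setminus\{q\}$ but not at $q$. Then $fs$ contradicts (F3). Hence $W_n=0$.

The length of $Z'$ is $(n+1)(n+2)/2=\dim S_n$, so restriction from $S_n$ to $Z'$ is bijective. Multiplying by a linear form with no zero on $Z'$, we see that restriction from $S_k$ is surjective for all $k\ge n$. This gives the two dimensions.

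If $Y$ is a global vector field on $\PP^2$, then $\omega(Y)\in W_{n+2}$, and $\omega(Y)(p)\ne0$ for a suitable $Y$. So the elements of $W_{n+2}$ vanishing at $p$ form a space of dimension $2n+4=2\dim W_{n+1}$.

It remains to prove uniqueness. If $\xi_1G_1+\xi_2G_2=0$, then $G_1=\xi_2f$ and $G_2=-\xi_1f$ with $f\in S_n$. At each point of $Z'$ one of the $\xi_i$ is nonzero, so $f\in W_n=0$.
\end{proof}

For $g\in S_{n+2}$ put
\[
\nabla g=dg\wedge\omega-g\,d\omega=-g^2\,d(\omega/g)\in S_{2n+1}.
\]
Thus $\nabla V=0$ with $V\ne0$ means that $V$ is an inverse integrating factor. We say that $\eta\in\cF$ is an \emph{unfolding of $\omega$ with generator $g$} if
\begin{equation}\label{unf}
\eta\wedge\omega=\nabla g .
\end{equation}
For example, if $Y$ is a constant vector field in an affine chart, Cartan's formula shows that the Lie derivative $L_Y\omega$ is an unfolding with generator $\omega(Y)$.

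Wherever $\omega=u\,dH$ with $u$ a unit, we have
\begin{equation}\label{local}
\nabla(uf)=u^2\,df\wedge dH .
\end{equation}
This shows that unfoldings preserve centers. We need the statement with coefficients in a ring.

\begin{lemma}\label{keep}
Let $\omega,\eta,g$ be formal series in $x,y$ with coefficients in a commutative $\C$-algebra, satisfying \eqref{unf}. Suppose that $\omega=u\,dH$, where $u$ is a unit and $H$ has a nondegenerate critical point at the origin. Then, modulo $\varepsilon^2$, the form $\omega+\varepsilon\eta$ is a unit times $d(H+\varepsilon g/u)$.
\end{lemma}

\begin{proof}
Put $f=g/u$. By \eqref{local}, $(\eta-u\,df)\wedge dH=0$. The series $H_x,H_y$ form a regular sequence, so $\eta=u\,df+u_1\,dH$ for some $u_1$. Therefore $\omega+\varepsilon\eta=(u+\varepsilon u_1)\,d(H+\varepsilon f)$ modulo $\varepsilon^2$.
\end{proof}

Next we show that unfoldings can be recognized on a single line. Call a line $\ell$ \emph{good} if it avoids $\Sigma$ and the restriction of $\omega$ to $\ell$ has $n$ simple zeros $z_1,\dots,z_n$. These are the points where $\ell$ is tangent to the foliation. Let $z$ be an affine coordinate on $\ell$ that is finite at these points.

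Near $z_j$ write $\omega=u\,dH$. The function $h=H|_\ell$ has a nondegenerate critical point at $z_j$. So there is a unique holomorphic involution $\sigma_j\ne{\rm id}$ of $(\ell,z_j)$ with $h\circ\sigma_j=h$, and it does not depend on the choice of $H$. When $\omega$ is replaced by $\omega+\varepsilon\eta$, this involution becomes $\sigma_j+\varepsilon\dot\sigma_j+O(\varepsilon^2)$.

\begin{theorem}\label{line}
Let $\ell$ be good and let $g_0\in H^0(\ell,\cO(n+2))$. Define a rational vector field $v=v(z)\partial_z$ on $\ell$ by $\omega(v)=g_0$. Then $\eta$ is an unfolding with a generator whose restriction to $\ell$ is $g_0$ if and only if
\begin{equation}\label{inv}
\dot\sigma_j=\sigma_j'\,v-v\circ\sigma_j,\qquad j=1,\dots,n .
\end{equation}
As $g_0$ varies, $v$ runs through all vector fields on $\ell$ with at most simple poles at $z_1,\dots,z_n$ and no other poles.
\end{theorem}

\begin{proof}
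The last sentence is clear. Near any point of $\ell$, let $H+\varepsilon H_1+\cdots$ be a first integral of $\omega+\varepsilon\eta$, with $\omega=u\,dH$. Then $\eta\wedge\omega=u^2dH_1\wedge dH$. By \eqref{local}, the local solutions of \eqref{unf} are
\[
g=u\big(H_1+\varphi(H)\big),
\]
with $\varphi$ an arbitrary holomorphic germ. Put $h=H|_\ell$ and $h_1=H_1|_\ell$. The condition $g|_\ell=g_0$ reads
\[
\varphi(h)=k,\qquad\text{where } k=h'v-h_1 .
\]
The function $k$ is holomorphic, since $h'$ vanishes at the poles of $v$. Away from the $z_j$ there is exactly one solution $\varphi$. At $z_j$ there is at most one, and it exists if and only if $k\circ\sigma_j=k$.

Differentiating the invariance of the first integral with respect to $z$ and $\varepsilon$ gives
\[
h'=(h'\circ\sigma_j)\,\sigma_j',\qquad h_1-h_1\circ\sigma_j=(h'\circ\sigma_j)\,\dot\sigma_j .
\]
Hence
\[
k-k\circ\sigma_j=(h'\circ\sigma_j)\big(\sigma_j'v-v\circ\sigma_j-\dot\sigma_j\big),
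\]
and \eqref{inv} is necessary.

Conversely, assume \eqref{inv}. By uniqueness, the local solutions glue to a section $g$ of $\cO(n+2)$ on a neighborhood of $\ell$. Choose homogeneous coordinates with $\ell=\{x_2=0\}$, and expand $g$ in powers of $x_2$. The coefficient of $x_2^i$ is a holomorphic section of $\cO_\ell(n+2-i)$. It is therefore a polynomial, and it is zero for $i>n+2$. So $g\in S_{n+2}$, and \eqref{unf} holds everywhere.
\end{proof}

\section{Deformation analysis leading to Darboux integrals}

Let $\omega_0\in\cF$ define a foliation with $m$ centers that lie on no curve of degree $n-2$. In Sections 3.1--3.3 we assume that
\begin{equation}\label{noV}
\nabla V\neq0\quad\text{for all } 0\ne V\in S_{n+2},
\end{equation}
and we prove that $\omega_0$ has a rational first integral.

A line that is not good passes through $\Sigma$, or is invariant, or is tangent to a leaf at an inflection point. Since $n>0$, not all leaves are lines. So the lines that are not good lie in a curve of the dual plane. Consequently, every point $p$ outside a finite set is nonsingular and lies on two good lines $\ell_1,\ell_2$ transverse to the foliation at $p$.

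Fix such $p,\ell_1,\ell_2$. Choose affine coordinates with $p=(0,0)$, $\ell_1=\{x=0\}$ and $\ell_2=\{y=0\}$, and with no tangency point of $\ell_1$ or $\ell_2$ at infinity. Let $\xi_1,\xi_2$ be the linear forms defining the two lines.

\subsection{Two deformations that preserve the centers}

Let $\cP$ be the set of tuples $b$ that consist of a class $[\omega]\in\PP(\cF)$, points $p_1,\dots,p_m$, and an ordering of the tangency points on each $\ell_i$, subject to these conditions:
\begin{enumerate}
\item[(a)] $\Sigma$ is finite, and $p_1,\dots,p_m$ are simple points of $\Sigma$ lying on no curve of degree $n-2$;
\item[(b)] $\ell_1$ and $\ell_2$ are good, and their tangency points are finite and different from $p$;
\item[(c)] \eqref{noV} holds for $\omega$.
\end{enumerate}
The conditions are Zariski open. So $\cP$ is a smooth variety, \'etale over $\PP(\cF)$, and its tangent space at $b$ is $\cF/\C\omega$. The form $\omega_0$ with its $m$ centers gives a point $b_0\in\cP$.

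Let $\cB$ be the ideal sheaf generated by the traces and the focus values at $p_1,\dots,p_m$. We recall the defining property of these quantities \cite{IY}. They all vanish at a point of $\cP$, with values in any local $\C$-algebra, if and only if at each $p_j$ the form is formally a unit times $dH$, where $H$ has a nondegenerate critical point. The zero set $\cM$ of $\cB$ is Zariski closed and contains $b_0$.

For $b\in\cP$, let $Y_\omega$ be the constant vector field $\partial_x+c\,\partial_y$ that is tangent to the foliation at $p$. It exists by (b). The form $\omega(Y_\omega)$ belongs to $W_{n+2}$ and vanishes at $p$, so Lemma~\ref{split} gives
\begin{equation}\label{dec}
\omega(Y_\omega)=g_1+g_2,\qquad g_i=\xi_iG_i,\quad G_i\in W_{n+1}.
\end{equation}
The two summands generate the deformations we want.

\begin{theorem}\label{fields}
Near each point of $\cM$ there are holomorphic vector fields $D_1,D_2$ on $\cP$ whose flows preserve $\cM$. At the points of $\cM$, the vector $D_i$ is the unfolding with generator $g_i$, and $D_1+D_2=L_{Y_\omega}\omega$.
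\end{theorem}

\begin{proof}
Choose a local holomorphic representative $\omega$ of $[\omega]$. The schemes $\Sigma$ and $Z'$ form finite flat families over $\cP$, so the sections of $\cO(k)$ on them form vector bundles. The linear maps in Lemma~\ref{split} have constant rank. Hence $g_1$ and $g_2$ depend holomorphically on $b$.

Both terms of $\nabla g_i=dg_i\wedge\omega-g_i\,d\omega$ vanish on $Z'$. At $p_j$ the value of $\nabla g_i$ is $-g_i(p_j)\,d\omega(p_j)$, which is a multiple of the trace at $p_j$.

Locally on $\cP$, choose a fixed complement $C$ of $\cF\wedge\omega$ in $S_{2n+1}$, and write
\[
\nabla g_i=\eta_i\wedge\omega+\chi_i,\qquad \chi_i\in C,
\]
with $\eta_i$ and $\chi_i$ holomorphic in $b$. By (F1), restriction from $C$ to $\Sigma$ is injective at every point $b$, so it has a local holomorphic left inverse. The forms $\chi_i$ and $\nabla g_i$ agree on $\Sigma$. It follows that the coefficients of $\chi_i$ belong to $\cB$.

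Let $D_i$ be the class of $\eta_i$ in $\cF/\C\omega$. Let $\mathcal R$ be the analytic local ring of $\cP$ at a point of $\cM$, modulo $\cB$. Over $\mathcal R$ we have $\eta_i\wedge\omega=\nabla g_i$, and $\omega$ has a formal first integral with a nondegenerate critical point at each $p_j$. By Lemma~\ref{keep}, the same is true of $\omega+\varepsilon\eta_i$ over $\mathcal R[\varepsilon]/(\varepsilon^2)$, at the displaced singular points. Thus $f+\varepsilon D_if=0$ in this ring for every $f\in\cB$. This says that $D_i\cB\subset\cB$, so the flow of $D_i$ preserves $\cM$.

On $\cM$, both $\eta_1+\eta_2$ and $L_{Y_\omega}\omega$ are unfoldings with generator \eqref{dec}. By (F1) they agree modulo $\C\omega$.
\end{proof}

\subsection{An algebraic family of unfoldings}

Call a tangent vector $\eta$ of $\cP$ \emph{admissible} if it is an unfolding whose generator vanishes at $p$. The generator is unique, by (c). For the same reason, the spaces $\{\nabla g: g\in S_{n+2},\ g(p)=0\}$ form an algebraic subbundle of the trivial bundle with fiber $S_{2n+1}$. The class of $\eta\wedge\omega$ modulo this subbundle defines a regular vector-valued $1$-form $\Theta$ on $\cP$. The admissible vectors are exactly those killed by $\Theta$.

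Call an irreducible closed subvariety $\cN\subset\cP$ admissible if $\Theta$ restricts to zero on its smooth part. It suffices to check this on a Zariski dense set of smooth points.

If $\cN$ is admissible, then $\Theta$ vanishes along every holomorphic arc in $\cN$, even one contained in the singular locus. Indeed, the pullback of $\Theta$ to a resolution of $\cN$ is zero, and the arc lifts to the resolution near each of its general points.

Let $J_i$ be the sequence that lists the tangency points $z_j$ on $\ell_i$ and all the Taylor coefficients of the involutions $\sigma_j$ at these points. Each entry of $J_i$ is a regular function on $\cP$. By (b), the condition $g(p)=0$ is equivalent to $v(p)=0$ in Theorem~\ref{line}. That theorem therefore has two consequences.
\begin{enumerate}
\item[(J1)] Whether a tangent vector $\eta$ at $b$ is admissible depends only on $J_i(b)$ and $dJ_i(\eta)$.
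\item[(J2)] $J_i$ is constant along the trajectories of $D_i$ in $\cM$. This holds because $g_i$ vanishes on $\ell_i$, so that $v=0$ in \eqref{inv}.
\end{enumerate}

\begin{theorem}\label{variety}
There is an admissible subvariety $\cN\subset\cM$ that contains $b_0$ and is preserved by the flows of $D_1$, $D_2$ and $D_1+D_2$.
\end{theorem}

\begin{proof}
The point $b_0$ is an admissible subvariety. Among the admissible subvarieties of $\cM$ containing $b_0$, choose one, $\cN$, of largest dimension. Fix $i\in\{1,2\}$ and write $J=J_i$.

Let $U$ be a small connected open subset of the smooth part of $\cN$. For $b\in U$ and $s$ in a small disc, let $\Phi(s,b)$ be the flow of $D_i$. Let $\cN'$ be the Zariski closure of the image of $\Phi$. It is irreducible, and $\cN\subset\cN'\subset\cM$ by Theorem~\ref{fields}. By (J2),
\begin{equation}\label{Jconst}
J(\Phi(s,b))=J(b).
\end{equation}
So the entries of $J$ satisfy the same polynomial relations on $\cN$ as on $\cN'$. They therefore generate fields of the same transcendence degree $\rho$ on the two varieties, and $\rho$ is the generic rank of $dJ$ on each.

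For $(s,b)$ outside a proper analytic subset, the point $b'=\Phi(s,b)$ is smooth on $\cN'$, and $dJ$ has rank $\rho$ on both $T_b\cN$ and $T_{b'}\cN'$. Differentiating \eqref{Jconst} with respect to $b$ gives
\[
dJ(T_b\cN)\subset dJ(T_{b'}\cN').
\]
Both spaces have dimension $\rho$, so they are equal. Thus every $\eta'\in T_{b'}\cN'$ satisfies $dJ(\eta')=dJ(\eta)$ for some $\eta\in T_b\cN$. Since $\eta$ is admissible and $J(b')=J(b)$, property (J1) shows that $\eta'$ is admissible.

The points $b'$ obtained in this way are Zariski dense in $\cN'$, so $\cN'$ is admissible. By the choice of $\cN$, we get $\cN'=\cN$. Hence $D_1$ and $D_2$ are tangent to $\cN$ at all its smooth points. They therefore preserve its ideal sheaf, and so does their sum. The assertion about flows follows.
\end{proof}

\subsection{Algebraicity of the leaves}

For $q\in\C^2$ near the origin, let $\omega_q$ be the translate of $\omega_0$ that is obtained by moving the origin to $q$. Continuing the marked points gives a point $b(q)\in\cP$, with $b(0)=b_0$. Since $\cP$ is \'etale over $\PP(\cF)$, the graph of $q\mapsto b(q)$ is an open piece of an irreducible algebraic surface $\Gamma\subset\C^2\times\cP$.

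Parametrize the leaf of $\omega_0$ through $p$ as $q(t)=(t,y(t))$. Then $q'(t)=Y_{\omega_{q(t)}}$. By Theorem~\ref{fields}, $t\mapsto b(q(t))$ is the trajectory of $D_1+D_2$ through $b_0$. It lies in $\cN$, by Theorem~\ref{variety}. This leads to the projective form of our result.

\begin{theorem}\label{proj}
Let $\omega_0$ define a foliation of degree $n\ge2$ on $\PP^2$ whose centers do not all lie on a curve of degree $n-2$. Then either $\omega_0/V$ is closed for some nonzero $V\in S_{n+2}$, or the foliation has a rational first integral.
\end{theorem}

\begin{proof}
The evaluations at the centers span the dual of $S_{n-2}$. So we can select $m$ centers that lie on no curve of degree $n-2$. Assume \eqref{noV} and use the construction above.

Suppose that the leaf through $p$ is Zariski dense in $\C^2$. Then the arc $(q(t),b(q(t)))$ is Zariski dense in $\Gamma$. Hence $b(q)\in\cN$ for all $q$ near the origin.

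It follows that $L_Y\omega_0$ is admissible for every constant vector field $Y$. Its generator is $\omega_0(Y)$, so $\omega_0(Y)(p)=0$ for all $Y$. This contradicts $p\notin\Sigma$.

Therefore the leaf through $p$ lies in an algebraic curve. As $p$ was any point outside a finite set, the foliation has infinitely many invariant algebraic curves. By the Darboux--Jouanolou theorem \cite{Jou}, it has a rational first integral.
\end{proof}

\subsection{Examples and sharpness}

In every degree, the hypothesis can be met by exactly $m$ real centers. Let $l_1,\dots,l_{n+1}$ define real lines that, together with the line at infinity, are in general position. Consider the system of degree $n$ with first integral $\prod|l_i|^{\lambda_i}$, where $\lambda_i>0$. Each of the $m$ bounded regions cut out by the lines contains a maximum of this function. These $m$ points and the $(n+1)(n+2)/2$ crossings of the $n+2$ lines exhaust $\Sigma$. So all of them are simple, and the maxima are centers.

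Suppose that $s\in S_{n-2}$ vanishes at these centers. Given a crossing $q$, apply (F3) to $s$ times the product of the $n$ lines that avoid $q$. This gives $s(q)=0$. Thus $s$ vanishes on $\Sigma$, and $s=0$ by (F2).

To see that the degree $n-2$ cannot be lowered, put $\beta=\lfloor(n-1)/2\rfloor$ and $\alpha=n-1-\beta$. Let $A,B\in\C[x,y]$ be generic of degrees $\alpha,\beta$. Consider the system of degree $n$
\begin{equation}\label{airy}
\frac{dx}{dt}=R,\qquad \frac{dy}{dt}=-E,
\end{equation}
where
\[
R=BA_y-AB_y,\qquad E=BA_x-AB_x-A^2-xB^2 .
\]

\begin{theorem}\label{sharp}
For $n\ge3$, system \eqref{airy} has no Darboux first integral, and its centers lie on no curve of degree $n-3$.
\end{theorem}

\begin{proof}
The form $E\,dx+R\,dy$ is $B^2$ times the pullback of $dw-(w^2+x)\,dx$ under the dominant map $(x,y)\mapsto(x,w)$, where $w=A/B$. This is the Riccati equation associated with the Airy equation, and it has no Liouvillian first integral (see \cite{Singer}). The field $\C(x,y)$ is finite over $\C(x,w)$, so \eqref{airy} has no Darboux first integral.

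Let $Z$ be the set of finite singular points of \eqref{airy} at which $(A,B)\ne(0,0)$. The differentials of $A$ and $B$ at any point can be varied freely. So, by Sard's theorem, the points of $Z$ are simple. The Riccati foliation is nonsingular on $\C\times\PP^1$, and its local first integrals pull back. Hence the points of $Z$ are centers.

Homogenize the matrix
\[
\begin{pmatrix} A&B\\ A_y&B_y\\ A_x-xB&B_x+A\end{pmatrix}
\]
with a variable $x_0$, so that its rows have degrees $(\alpha,\beta)$, $(\alpha-1,\beta-1)$ and $(\alpha+1,\beta+1)$. Its $2\times2$ minors have degrees $n-2$, $n-1$ and $n$. The first and the last are $-R$ and $-E$. Let $Z^+$ be the scheme that the minors define.

At a common zero of $A$ and $B$ the matrix has rank two. At the other points of $\C^2$ the minors generate the ideal $(R,E)$. So $Z^+\cap\C^2=Z$.

On the line at infinity, the last row is $(0,A)$ if $\alpha=\beta+1$, and $(-xB,0)$ if $\alpha=\beta$. In the first case $Z^+$ has no point at infinity. In the second case it has only the point $O$ given by $x_0=x=0$. At $O$ the linear parts of $R$ and $E$ are
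\[
x_0(AB_{x_0}-BA_{x_0})+x(AB_x-BA_x)\qquad\text{and}\qquad -x_0A^2-xB^2,
\]
with coefficients evaluated at $O$. They are independent, so $O$ is a simple point of $Z^+$.

By the Hilbert--Burch theorem, the three minors generate the homogeneous ideal of $Z^+$. Hence $R=0$ is the only curve of degree $n-2$ through $Z^+$. If a curve of degree $n-3$ contained $Z$, its unions with two different lines through $O$ would give two such curves, which is impossible.
\end{proof}

\subsection{Summary of this section}

We now return to the affine plane and state the results for system \eqref{sys}.

\begin{theorem}\label{main}
Let $n\ge2$. Suppose that the centers of the real or complex system \eqref{sys} do not all lie on an algebraic curve of degree at most $n-2$. This holds, in particular, if there are more than $n(n-2)$ centers. Then the system has a rational first integral or a polynomial inverse integrating factor of degree at most $n+2$. In both cases it has a Darboux first integral.
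\end{theorem}

\begin{proof}
Let $c$ be the greatest common divisor of $P$ and $Q$. The form $(Q\,dx-P\,dy)/c$ extends to a foliation on $\PP^2$ of some degree $d\le n-\deg c$. The centers of \eqref{sys} are centers of this foliation, and they lie on no curve of degree $d-2$.

A foliation of degree $0$ has no center. A foliation of degree $1$ with a center comes from a linear vector field on $\C^3$ with eigenvalues $0,\lambda,-\lambda$, so it has a rational first integral.

For $d\ge2$, apply Theorem~\ref{proj}. If there is no rational first integral, we obtain a polynomial $V$ of degree at most $d+2$ such that $(Q\,dx-P\,dy)/(cV)$ is closed, and $\deg(cV)\le n+2$. Every closed rational $1$-form on $\C^2$ can be written as $\sum\lambda_i\,df_i/f_i+d(g/h)$. This gives an integral \eqref{darboux}.

Finally, a generic linear combination of $P/c$ and $Q/c$ has no component in common with a given curve of degree at most $n-2$. By B\'ezout's theorem, such a curve contains at most $n(n-2)$ centers.
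\end{proof}

\begin{corollary}\label{cycles}
Let a real system \eqref{sys} satisfy the hypothesis of Theorem~\ref{main}. Then all its limit cycles lie on one algebraic curve of degree at most $n+2$. There are at most $n(n+1)/2+1$ of them, and at most $\lfloor n/2\rfloor+1$ surround any given point.
\end{corollary}

\begin{proof}
Taking real or imaginary parts, we may assume that the rational first integral or the inverse integrating factor $V$ is real. A rational first integral excludes limit cycles. In the other case, every limit cycle is contained in $\{V=0\}$ by \cite{GLV}. The first bound follows from Harnack's theorem, applied to the irreducible components of this curve. The second follows from B\'ezout's theorem, applied to a generic line through the given point.
\end{proof}

Theorem~\ref{main} also bears on the largest number of real centers in degree $n$. This number is known to lie between $\lfloor(n^2+1)/2\rfloor$ and $(n^2+n)/2-1$, and the first case left undecided in \cite{Gasull} is $n=4$. By Theorem~\ref{main}, a quartic system with nine elementary centers would have to be Darboux integrable. We expect that the lower bound is the true value.

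\medskip
\noindent{\bf Conjecture.} A real system \eqref{sys} has at most $\lfloor(n^2+1)/2\rfloor$ real elementary centers.

\section{Conclusion}

In every degree $n$, centers that lie on no curve of degree $n-2$ force the system to have a Darboux first integral, and the degree $n-2$ is optimal. For these systems Hilbert's 16th problem has an explicit quadratic upper bound. The argument does not classify systems with a single center when $n\ge3$, and it does not determine $M(3)$. It leaves the systems whose centers all lie on a curve of degree $n-2$, and every center without a Darboux first integral belongs to such a system.

\end{document}
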